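# The optimal angular regularity for Strichartz estimates of rough plane-wave parametrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szeftel stated sharp, frequency-localized Strichartz estimates for the plane-wave parametrix in dimension $1+3$, under smallness assumptions on a phase $u$ with $\partial_\omega\nabla u\in L^\infty$. We determine the optimal Hölder regularity for such a theorem in every dimension $1+n$, $n\ge3$. The full family of estimates, including the Keel–Tao endpoint, holds without smallness when $\nabla u$ is bounded in $C^s_\omega$ with $s>(n-1)/2$. At $s=(n-1)/2$, which for $n=3$ is Szeftel's regularity, the $L^\infty L^2$ estimate is false. We prove that all non-endpoint estimates nevertheless hold there, with no loss and no frequency localization. For $n=3$ this uses a small-oscillation condition weaker than Szeftel's assumptions.

## 1. Introduction

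### 1.1. Setting

Let $n\ge2$ and $d=n-1$. Let $(\mathcal M,\mathbf g)$ be a Lorentzian manifold of dimension $1+n$, foliated by the spacelike level sets $\Sigma_t$ of a time function $t\in I$. The interval $I$ is arbitrary. Write $e_0$ for the future unit normal, $\mathsf n=1/e_0(t)$ for the lapse, and $\nabla$ for the gradient on $\Sigma_t$.

Let $u(z,\omega)$, with $z\in\mathcal M$ and $\omega\in\mathbb S^d$, solve the eikonal equation $e_0u=-|\nabla u|$. Put $N=\nabla u/|\nabla u|$. The parametrix is
$$Sf(z)=\int_{\mathbb S^d}\int_0^\infty e^{i\lambda u(z,\omega)}a(z,\omega)f(\lambda\omega)\,\lambda^{d}\,d\lambda\, d\omega .$$
All estimates are a priori estimates: $\mathbf g$ and $u$ are smooth and $a$ is measurable, but constants depend only on the bounds listed below. For $s\ge1$ we assume:

* **(H1)** $A^{-1}\le\mathsf n\le A$, $|\nabla u|\ge A^{-1}$, and $\|\nabla u(z,\cdot)\|_{C^s}+\|a(z,\cdot)\|_{C^s}\le A$ for all $z$.
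* **(H2)** $|N(z,\omega)-N(z,\omega')|\ge A^{-1}|\omega-\omega'|$.
* **(H3)** For each $t$ and $\omega$, the map $(u,\partial_\omega u)$ is a global coordinate system from $\Sigma_t$ onto $\mathbb R^n$, in which the volume density lies in $[A^{-1},A]$.

The constant $A$ may be large. Set
$$\gamma(p,q)=\frac d2-\frac dq-\frac2p,\qquad \kappa(p,q)=\frac n2-\frac nq-\frac1p .$$
A pair $(p,q)$ is *admissible* if $2\le p\le\infty$, $2\le q<\infty$ and $\gamma\ge0$. The *endpoints* are $(\infty,2)$ and, for $n\geq4$, the Keel–Tao pair $(2,\frac{2(n-1)}{n-3})$. We study the estimate
$$\|Sf\|_{L^p(I;L^q(\Sigma_t))}\le C\,2^{j\kappa}\|f\|_2\quad\text{for }\operatorname{supp}f\subset\{2^{j-1}\le|\xi|\le2^{j+1}\},\ j\in\mathbb Z,\tag{1.1}$$
and the stronger estimate
$$\|Sf\|_{L^p(I;L^q(\Sigma_t))}\le C\,\big\||\xi|^\kappa f\big\|_2 .\tag{1.2}$$

### 1.2. Previous results

The closest result is Szeftel's [Sz, Theorem 2.7], an ingredient of the bounded $L^2$ curvature theorem [KRS]. All references to [Sz] are to the arXiv version. It asserts (1.1) for $n=3$, $I=[0,1]$, $a=1$, $j\ge0$ and all admissible pairs. Its hypotheses are the lapse bound and (H3) with $A=2$, together with the following conditions, where $b=|\nabla u|^{-1}$ and $\varepsilon$ is small:
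$$\begin{gathered}|b-1|+|\partial_\omega b|+|\mathbf g(\partial_\omega N,\partial_\omega N)-I_2|\lesssim\varepsilon,\\ |N(\omega)-N(\omega')|=(1+O(\varepsilon))|\omega-\omega'|.\end{gathered}\tag{1.3}$$

The argument in [Sz] bounds the kernel of $SS^*$ and then appeals to the standard interpolation procedure. That procedure also needs the $L^\infty L^2$ estimate, which is not proved there.

The kernel bound alone is insufficient. It holds for every bounded amplitude, and [Sz, Proposition 3.1] is stated for all of these. But take $u=x\cdot\omega-t$, $a=e^{-i2^ju}$ and $f=\mathbf 1_{2^j\le|\xi|\le2^j+1}$. Then $|Sf|\gtrsim2^j\|f\|_2$ on a fixed neighbourhood of the origin. This contradicts (1.1) whenever $\kappa<1$, in particular for $L^4L^4$.

An $L^2$ bound for the parametrix is proved in [Sz2] for $n=3$. It uses further regularity, including $\partial_\omega^3u\in L^\infty_{\rm loc}$ and $L^2$ control of most third spatial derivatives. The counterexamples below do not concern the more regular phase used in [KRS].

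In general dimension, the classical $TT^*$ proof of the $L^2$ bound uses more than $n$ frequency derivatives. The low-regularity stationary phase theorem of Oh and Lee [OL], which addresses decay only, uses more than $(n+1)/2$. A separate line of work treats exact solutions under regularity or structural assumptions on the coefficients [Sm, Ta, ST, CS, ScT, FM]. Like [Sz], this paper concerns the parametrix and assumes no bounds on derivatives of $\mathbf g$.

### 1.3. New results

**Theorem 1.** *Let $n\ge2$ and $s>\max(1,\frac{n-1}2)$, and assume (H1)–(H3). Then (1.1) holds for every admissible pair, including the endpoints, and (1.2) holds for every non-endpoint admissible pair. The constant depends only on $n,s,A,p,q$.*

For a disc $\Delta$, let $h_\Delta$ be the mean of $h$ on $\Delta$, and put $\operatorname{osc}_\Delta h=(|\Delta|^{-1}\int_\Delta|h-h_\Delta|^4)^{1/4}$. When $n=3$ and $s=1$ we use one more condition.

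* **(H4)** $\operatorname{osc}_\Delta\partial_\omega\nabla u(z,\cdot)\le\varepsilon$ for all $z$ and all discs $\Delta\subset\mathbb S^2$ of radius at most $r_0$.

**Theorem 2.** *Let $n\ge3$ and $s=\frac{n-1}2$, and assume (H1)–(H3). Let $(p,q)$ be a non-endpoint admissible pair. If $n=3$, assume also (H4) with some $r_0>0$ and with $\varepsilon\le\varepsilon_0(p,q,A)$. Then (1.1) and (1.2) hold, with a constant depending only on $n,A,p,q,r_0$.*

Szeftel's conditions (1.3) imply (H1) with $s=1$, (H2), and (H4) with $O(\varepsilon)$ in place of $\varepsilon$. To check (H4), note that $\partial_\omega\nabla u=\partial_\omega N+O(\varepsilon)$. On a disc of radius at most $\varepsilon$, project both spheres onto tangent planes. Then $N(z,\cdot)$ becomes a $C^1$ planar map whose differential is within $O(\varepsilon)$ of the orthogonal group. By John's theorem [J], such a differential is within $O(\varepsilon)$ of a single matrix in $L^4$ mean.

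Thus Theorem 2 gives, under Szeftel's hypotheses, the unlocalized estimate formulated in [Sz, (1.7)], for each of his pairs except $(\infty,2)$. It also allows the amplitude $\nabla u$ needed in his application. The remaining pair is false.

**Theorem 3.** *Take $a=1$ on the Minkowski slab $[0,1]\times\mathbb R^n$, and let $\varepsilon>0$ be small.*

*(a) For $n=3$ there is a smooth phase satisfying all the hypotheses of [Sz] for which the best constant in (1.1) at $(\infty,2)$ is at least $c\varepsilon\sqrt j$ for all large $j$.*

*(b) For every $n\ge3$ and $s=\frac{n-1}2$, there is no uniform constant in (1.1) at $(\infty,2)$ for smooth phases satisfying (H1)–(H3) and $\sup_z\|\nabla u(z,\cdot)-\omega\|_{C^s}\lesssim\varepsilon$.*

Consequently, for $n\geq3$, hypotheses (H1)–(H3) imply the full family (1.1) **if and only if $s>(n-1)/2$**.

I do not know whether $\varepsilon_0$ can be taken independent of $(p,q)$, or whether the Keel–Tao endpoint holds at the critical regularity. No optimality is claimed for $n=2$.

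**Methods and credit.** Section 3 builds on Szeftel's use of null geodesics and of oscillation in $\lambda$. Section 4 is an induction on scales for a microlocal energy, organized like the butterfly algorithm [CDY]. At the critical regularity this induction loses a small power. Section 5 removes the loss using Wolff's observation that a transverse null tube crosses a light cone only briefly [W], together with the bilinear method of [TVV, BG, BV]. Example (a) adapts a symbol of Coifman and Meyer [CM]. The logarithm in (b) is the one familiar from optimal matching [AKT].

## 2. Reductions and geometry

### 2.1. From (1.1) to (1.2)

For a non-endpoint admissible pair, $(1/p,1/q)$ is the midpoint of two nearby such points whose Sobolev indices are $\kappa\pm\eta$, with $\eta>0$. If $\gamma>0$, vary $q$. If $\gamma=0$, move along the line $\gamma=0$.

Split $f=\sum f_j$ into disjoint dyadic shells and put $G_\pm=\sup_j2^{\mp j\eta}|Sf_j|$. Bound the supremum by an $\ell^2$ sum, and use Minkowski's inequality and (1.1). The norms of $G_\pm$ at the two nearby pairs are then $\lesssim\||\xi|^\kappa f\|_2$. Since
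$$|Sf|\le\sum_j\min(2^{j\eta}G_+,2^{-j\eta}G_-)\lesssim(G_+G_-)^{1/2},$$
Hölder's inequality gives (1.2). It remains to prove (1.1).

### 2.2. Model phases

The hypotheses are invariant under $(\mathbf g,t,u)\mapsto(2^{2j}\mathbf g,2^jt,2^ju)$, so we may take $j=0$.

Let $U_0=[-1,1]^d$ and $U=[-2,2]^d$. Cover the sphere by the images of $U_0$ under finitely many smooth charts defined on $U$. In one chart write $u_z(y)$ for the phase, and put $Jh=(h,\nabla_yh)$. Use $x=Ju_z(0)$ as coordinates on $\Sigma_t$. Then $z=(t,x)\in I\times\mathbb R^n$ and $d\Sigma_t\sim dx$.

The phase has the following properties.

**(P1)** If $z,z'$ have the same time, then for every $y\in U$
$$\|u_z-u_{z'}\|_{C^s(U)}\lesssim|z-z'|\lesssim|J(u_z-u_{z'})(y)|.$$

**(P2)** Given $z=(t,x)$, $y_0\in U$ and $t'\in I$, there is a point $z'=\Gamma(z,y_0,t')$ at time $t'$ with $u_{z'}-u_z=-(t'-t)\Psi$, where
$$\Psi(y)\sim|y-y_0|^2,\qquad\|\Psi(y_0+\theta\,\cdot)\|_{C^s}\lesssim\theta^2\quad(0<\theta\le4).$$
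The norm is taken over those $y\in U$ with $y_0+\theta y\in U$.

**(P3)** (Only when $s=1$.) If $z,z'$ have the same time, then $\operatorname{osc}_\Delta\nabla_y(u_z-u_{z'})\lesssim\varepsilon|z-z'|$ on discs $\Delta\subset U$ of radius at most $r_0$. Here we have decreased $r_0$, and in particular $r_0\le\varepsilon$.

To verify these, observe that $(u,\partial_\omega u)$ has bounded differential and Jacobian bounded below. Being a diffeomorphism onto $\mathbb R^n$, it is bi-Lipschitz. This gives the lower bound in (P1). Integrating $\nabla u$ along a curve in $\Sigma_t$ of length $O(|z-z'|)$ gives the upper bound and (P3).

The eikonal equation and its $y$-derivative show that the field $\mathsf n(e_0+N(\cdot,y_0))$ annihilates $Ju(y_0)$. It therefore equals $\partial_t$ in the global coordinates $(t,Ju(y_0))$. Let $\Gamma$ be its flow. Along the flow,
$$\frac d{dt}u(y)=-\frac{\mathsf n}2|\nabla u(y)|\,|N(y)-N(y_0)|^2 .$$
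Since $\|N(y_0+\theta\cdot)-N(y_0)\|_{C^s}\lesssim\theta$, (H1) and (H2) give (P2).

A *model phase* is a continuous family $u_z$ satisfying $Ju_{(t,x)}(0)=x$ and (P1)–(P3). By (P1), each map $x\mapsto Ju_{(t,x)}(y)$ is bi-Lipschitz, and hence onto $\mathbb R^n$.

In Sections 2–5 write $\xi=(\lambda,y)$. Fix a smooth real cutoff $\chi^0(\lambda)\chi^1(y)$ that equals $1$ on $[\frac12,2]\times U_0$ and is supported in $[\frac14,4]\times\frac32U_0$. It suffices to bound
$$Tf(z)=\int e^{i\lambda u_z(y)}b_z(\xi)f(\xi)\,d\xi,\qquad b_z=\chi^0\chi^1a_z,\quad\|a_z\|_{C^s(U)}\lesssim1,$$
from $L^2$ to $L^pL^q$. All inputs $f$ will be supported in $\Omega=[\frac18,8]\times\frac74U_0$. We write $T_tf=Tf(t,\cdot)$.

**Lemma 4.** *Let $\phi=u_{z'}-u_z$, $\tau=|t'-t|$ and $D(y)=|J\phi(y)|$. For each $y_0\in U$,*
$$\phi=\ell-(t'-t)\Psi,\tag{2.1}$$
*where $\Psi$ is as in (P2), and $\ell$ is the difference of the phases of two simultaneous points at distance $\sim D(y_0)$. Moreover, for all $y,y_0\in U$,*
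$$D(y)\lesssim D(y_0)+\tau|y-y_0|,\qquad\tau|y-y_0|\lesssim D(y)+D(y_0),\tag{2.2}$$
$$\|\phi\|_{C^s}\lesssim|z-z'|\sim D(y)+\tau.\tag{2.3}$$

*Proof.* Take $\ell=u_{z'}-u_{\Gamma(z,y_0,t')}$. Since $J\Psi(y_0)=0$, (P1) gives the assertion about $\ell$, and the first inequality in (2.2) follows.

For the second we may assume $t'\ge t$. Then
$$\phi(y)-\phi(y_0)\le CD(y_0)|y-y_0|-c\tau|y-y_0|^2 .$$
Add the same inequality with $y$ and $y_0$ exchanged. Finally, (2.3) follows from (2.1), (2.2) and $D(0)=|x-x'|$. ∎

**Lemma 5 (rescaling).** *Suppose $y_*+\theta U_0\subset U_0$. Then $\tilde u(y)=u(y_*+\theta y)$ is a model phase in the coordinates $\tilde t=\theta^2t$, $\tilde x=J\tilde u(0)$, with constants independent of $y_*$ and $\theta$. Also $d\tilde x\sim\theta^ddx$.*

*Proof.* Let $\tilde\phi$ be the difference of the rescaled phases of two simultaneous points at distance $X$. By (P1),
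$$\|\tilde\phi-\tilde\phi(0)\|_{C^s}\lesssim\theta X\lesssim|J\tilde\phi(y)|.$$
So $\|\tilde\phi\|_{C^s}$ and every $|J\tilde\phi(y)|$ are comparable to $|\tilde\phi(0)|+\theta X$. This gives (P1) and (P3). For (P2) take $\tilde\Psi=\theta^{-2}\Psi(y_*+\theta\cdot)$. The last claim holds because $\tilde x=(u,\theta\nabla_yu)(y_*)$. ∎

**Convention.** The *critical case* is that of Theorem 2. Below, $\delta>0$ is a small number chosen in terms of $n,s,p,q$. When $s=1$, $\varepsilon$ is then fixed small in terms of $\delta$ and the model constants. The constants used in choosing $\varepsilon$ do not depend on $\varepsilon$ or $r_0$. The final constants may.

## 3. The dispersive estimate

**Proposition 6.** *The kernel $K$ of $TT^*$ satisfies $|K(z',z)|\lesssim\langle z-z'\rangle^{-d/2}$ in the setting of Theorem 1. In the critical case, $|K(z',z)|\lesssim\langle z-z'\rangle^{-d/2+\delta}$.*

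*Proof.* In the notation of Lemma 4,
$$K=\int k(\phi(y))\,c(y)\,dy,\qquad k(v)=\int e^{i\lambda v}\chi^0(\lambda)^2d\lambda ,$$
where $c$ is bounded in $C^s$ and supported in $\frac32U_0$. The function $k$ is Schwartz, and all its moments vanish.

We may assume that $R=|z-z'|$ is large. Let $y_0$ minimize $D$ on $U$. By (2.2) and (2.3),
$$D(y)\gtrsim D(y_0)+\tau|y-y_0|\gtrsim R|y-y_0|.$$
The region $|y-y_0|\lesssim R^{-1/2}$ contributes $O(R^{-d/2})$. Partition the rest smoothly into pieces supported in balls $B(y_1,\theta)$ whose doubles lie in $U\cap\{|y-y_0|\sim\theta\}$. There are $O(1)$ balls for each dyadic $\theta$ with $R^{-1/2}\lesssim\theta\le1$.

On a doubled ball, $D\sim D(y_1)$ by (2.2). Put $M=\theta D(y_1)\gtrsim R\theta^2$ and $\Phi(y)=\phi(y_1+\theta y)/M$. By (2.1), on $B(0,2)$ we have
$$\|\nabla\Phi\|_{C^{s-1}}\lesssim1,\qquad|\Phi|+|\nabla\Phi|\gtrsim1.$$
The piece equals $\theta^d\int k(M\Phi)\tilde c\,dy$, where $\tilde c$ is bounded in $C^s$ and supported in $B(0,1)$.

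*The case $s>1$.* After a further bounded partition, either $|\Phi|\gtrsim1$ on the support, or $\Phi$ is one coordinate of a $C^s$ chart with uniform bounds. In the first case the integral decays rapidly in $M$. In the second it equals $\int k(Mv)h(v)\,dv$, with $h$ compactly supported and bounded in $C^{s-1}$. Subtracting the Taylor polynomial of $h$ at $0$ gives $O(M^{-s})$.

The sum $\sum_\theta\theta^d(R\theta^2)^{-s}$ is $O(R^{-d/2})$ if $s>d/2$, and $O(R^{-d/2}\log R)$ if $s=d/2$.

*The case $s=1$, $d=2$.* Let $Z_h=\{|y|\le1:|\Phi(y)|\le h\}$. Consider a disc $\Delta$ centred in $Z_h$ of radius $l\in[h/\varepsilon,r_0]$. Applying (2.1) at its centre, and then (P2) and (P3), gives
$$\operatorname{osc}_\Delta\nabla\Phi\lesssim\varepsilon+l\lesssim\varepsilon.$$
On $\Delta$ we have $|\Phi|\lesssim\varepsilon$, so $|\nabla\Phi|\gtrsim1$, and hence $|(\nabla\Phi)_\Delta|\gtrsim1$. By Morrey's inequality, $\Phi$ is within $O(\varepsilon l)$ of an affine function with gradient $(\nabla\Phi)_\Delta$.

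So $Z_h\cap\Delta$ lies in a strip of width $O(\varepsilon l)$. It is therefore covered by $C/\varepsilon$ discs of radius $\varepsilon l$ centred in $Z_h$, where $C$ is independent of $\varepsilon$. Choose $\varepsilon$ with $C\le\varepsilon^{-\delta}$. Iterating from radius $r_0$ until the radius falls below $h/\varepsilon$ gives $|Z_h|\lesssim h^{1-\delta}$.

Hence $\int_{B(0,1)}|k(M\Phi)|\lesssim M^{\delta-1}$, and $\sum_\theta\theta^2(R\theta^2)^{\delta-1}\lesssim R^{\delta-1}$. ∎

## 4. Local energy and the proof of Theorem 1

### 4.1. Norms

Choose $\sigma$ as follows:

* $d/2<\sigma<s$ in Theorem 1;
* $\sigma=d/2-\delta/4$ in the critical case with $n\ge4$;
* $\sigma=1$ in the critical case with $n=3$.

Let $\zeta=(\zeta_0,\zeta')$ be dual to $\xi=(\lambda,y)$, and let the Fourier transform be unitary. For $r\ge1$ define the mutually dual norms
$$\|F\|_{r,\pm}^2=\int|\hat F(\zeta)|^2\,w(\zeta/r)^{\mp1}d\zeta,\qquad w(\zeta)=\langle\zeta_0\rangle^{-2}\langle\zeta'\rangle^{-2\sigma}.$$
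Thus $\|\cdot\|_{r,+}$ is a rescaled $H^1_\lambda H^\sigma_y$ norm.

Call $m$ an *$r$-multiplier* if $m_r(\xi)=m(\xi/r)$ and $\partial_\lambda m_r$ are $O(1)$ in $C^s(\mathbb R^d)$, uniformly in $\lambda$. When $s=1$ we ask only for uniform bounds in $W^{1,4}$ of unit discs.

Multiplication by an $r$-multiplier is bounded in both norms. For $s>1$ this follows from the standard fact that $C^s$ multiplies $H^\sigma$ when $0\le\sigma<s$. For $s=1$ it follows from the embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ on unit discs.

Let $\sum_\nu\chi_\nu^2=1$ be a standard smooth partition with boundedly overlapping supports in balls of radius $c/r$, where $c$ is small. It may be a partition in $\xi$ or in $y$ alone. For either norm at any scale $R\ge r$,
$$\sum_\nu\|\chi_\nu F\|^2\sim\|F\|^2,\qquad\Big\|\sum_\nu\chi_\nu F_\nu\Big\|^2\lesssim\sum_\nu\|F_\nu\|^2.\tag{4.1}$$
Indeed, for independent random signs $\epsilon_\nu$, the function $m=\sum\epsilon_\nu\chi_\nu$ is an $R$-multiplier. We have $\sum\|\chi_\nu F\|^2=\mathbb E\|mF\|^2$ and $\sum\chi_\nu F_\nu=\mathbb E(m\sum\epsilon_\nu F_\nu)$. These give both upper bounds, and taking $F_\nu=\chi_\nu F$ gives the lower bound.

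Define the *local energy* of $f$ at the point $z$ and scale $r$ by
$$\mathcal E_r(z,f)=\|e^{i\lambda u_z}f\|_{r,-}^2.$$
It increases with $r$, and comparable scales give comparable values. Since $\|b_z\|_{1,+}\lesssim1$,
$$|Tf(z)|^2\lesssim\mathcal E_1(z,f)\le\mathcal E_r(z,f)\le\|f\|_2^2.\tag{4.2}$$
If $|z-z'|\lesssim r$, then by (2.3) the function $e^{i\lambda(u_z-u_{z'})}$ agrees on $\Omega$ with an $r$-multiplier. Thus
$$\mathcal E_r(z,f)\sim\mathcal E_r(z',f)\qquad\text{if }|z-z'|\lesssim r.\tag{4.3}$$

### 4.2. Induction on scales

Let $s_1=\min(s,2)$. Use a partition in $\xi$ at scale $1/r$, with centres $(\lambda_\nu,y_\nu)$, and keep only the pieces that meet $\Omega$.

**Lemma 7 (linearization).** *Suppose that either $s>1$ and $R\lesssim r^{s_1}$, or $s=1$, $r\ge1/r_0$ and $R\le r/\varepsilon$. Let $z_i$ be points simultaneous with $z$ such that $|z_i-z|\lesssim R$. Then on $\operatorname{supp}\chi_\nu$,*
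$$e^{i\lambda(u_{z_i}-u_z)}=m_{i\nu}\,e^{i\zeta_{i\nu}\cdot\xi},$$
*where the $m_{i\nu}$ are $r$-multipliers, $|\zeta_{i\nu}|\lesssim R$, and $|\zeta_{i\nu}-\zeta_{i'\nu}|\gtrsim|z_i-z_{i'}|$. The constants do not depend on $\varepsilon$ or $r_0$.*

*Proof.* Let $\phi=u_{z_i}-u_z$. If $s>1$, let $\eta=\nabla\phi(y_\nu)$. If $s=1$, let $\eta$ be the mean of $\nabla\phi$ on $B(y_\nu,2c/r)$. Put $\zeta_{i\nu}=(\phi(y_\nu),\lambda_\nu\eta)$. Up to a constant, $\lambda\phi-\zeta_{i\nu}\cdot\xi$ equals
$$\lambda\big[\phi(y)-\phi(y_\nu)-\eta\cdot(y-y_\nu)\big]+(\lambda-\lambda_\nu)\,\eta\cdot(y-y_\nu).$$
If $s>1$, the rescaled multiplier norm of this function on the doubled ball is $O(Rr^{-s_1})$, by (P1). If $s=1$, it is $O(\varepsilon R/r+R/r^2)$, by (P3) and Morrey's inequality. Both bounds are $O(1)$. Cutting off and exponentiating gives $m_{i\nu}$.

The separation follows from (P1) applied to $z_i,z_{i'}$. When $s=1$, average (P1) over the disc. The resulting error is $O(\varepsilon|z_i-z_{i'}|)$ by (P3), and it can be absorbed. ∎

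**Proposition 8.** *Let $1\le r\le R$. Let $z_i$ be points simultaneous with $z$, at mutual distances $\gtrsim r$, with $|z_i-z|\lesssim R$. Then*
$$\sum_i\mathcal E_r(z_i,f)\lesssim(R/r)^\delta\,\mathcal E_R(z,f).\tag{4.4}$$
*Consequently, for every $z$ and $t$,*
$$\int_{|(t,x)-z|\lesssim R}|Tf(t,x)|^2dx\lesssim R^\delta\,\mathcal E_R(z,f).\tag{4.5}$$

*Proof.* First let $R=Lr$ with $L\ge2$, and suppose that Lemma 7 applies. Put $F=e^{i\lambda u_z}f$. By (4.1) and Lemma 7,
$$\sum_i\mathcal E_r(z_i,f)\lesssim\sum_\nu\int|\widehat{\chi_\nu F}(\zeta)|^2\sum_iw\Big(\frac{\zeta+\zeta_{i\nu}}r\Big)d\zeta .$$
The points $\zeta_{i\nu}/r$ are uniformly separated and have size $O(L)$. The weight $w$ is essentially constant on unit balls. So the inner sum is at most a constant times
$$\int_{|\eta_0|\le CL}\langle\zeta_0/r+\eta_0\rangle^{-2}d\eta_0\int_{|\eta'|\le CL}\langle\zeta'/r+\eta'\rangle^{-2\sigma}d\eta'.$$
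Put $W(L)=\int_{|\eta'|\le L}\langle\eta'\rangle^{-2\sigma}d\eta'$, so that $W(L)\gtrsim L^{d-2\sigma}$. The second factor is $O(W(L))$ if $|\zeta'|\le2CR$, and $O(L^{d-2\sigma}|\zeta'/R|^{-2\sigma})$ otherwise. In the same way, the first factor is $O(\langle\zeta_0/R\rangle^{-2})$. The product is thus $O(W(L)\,w(\zeta/R))$. By (4.1) at scale $R$,
$$\sum_i\mathcal E_r(z_i,f)\le C_0W(L)\,\mathcal E_{Lr}(z,f),\tag{4.6}$$
where $C_0$ is independent of $L$, $\varepsilon$ and $r_0$.

For the three choices of $\sigma$, $W(L)$ is respectively $O(1)$, $O(L^{\delta/2})$ and $O(\log L)$. Fix an integer $L$ with $C_0W(L)\le L^\delta$. If $s=1$, require $\varepsilon\le1/L$. Then Lemma 7 applies with $R=Lr$ whenever $r$ exceeds some constant $r_1$.

Iterate (4.6) over the centres of nested cubes of sides $r,Lr,L^2r,\dots$, and use (4.3) to move points to centres. This proves (4.4) for $r\ge r_1$. The scales below $r_1$ cost only a constant, by monotonicity and (4.3).

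Finally, (4.5) follows from the case $r=1$, (4.2) and (4.3). ∎

### 4.3. Proof of Theorem 1

We use the following Whitney decomposition. For dyadic $R_0\ge1$, the space $\mathbb R^n\times\mathbb R^n$ is a disjoint union of products $Q\times Q'$ of dyadic cubes of equal side $R\ge R_0$. Each cube occurs $O(1)$ times, $\operatorname{dist}(Q,Q')\lesssim R$, and $\operatorname{dist}(Q,Q')\ge R$ if $R>R_0$.

Fix $t$ and take $R_0=1$. For compactly supported $g\in L^2$, put $G_Q=T_t^*(g\mathbf 1_Q)$. We claim that, for some $c>0$,
$$|\langle G_Q,G_{Q'}\rangle|\lesssim R^{-c}\|g\|_{L^2(Q)}\|g\|_{L^2(Q')}.\tag{4.7}$$
This is trivial for $R=1$. Otherwise, divide $Q$ and $Q'$ into dyadic cubes $B_i$ of side $r\sim R^{1/s_1}$, with centres $z_i$. Let $z$ be the centre of $Q$. The dual form of (4.5) is
$$\|e^{i\lambda u_{z_i}}G_{B_i}\|_{r,+}^2\lesssim r^\delta\|g\|_{L^2(B_i)}^2 .$$
By Lemma 7 and (4.1), we may therefore write
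$$\chi_\nu e^{i\lambda u_z}G_{B_i}=e^{-i\zeta_{i\nu}\cdot\xi}H_{i\nu},\qquad\sum_\nu\|H_{i\nu}\|_{r,+}^2\lesssim r^\delta\|g\|_{L^2(B_i)}^2.$$
Put $V_{Q,\nu}(\zeta)=\sum_{B_i\subset Q}w((\zeta+\zeta_{i\nu})/r)$. Use Plancherel's theorem, and then Cauchy–Schwarz in $i$, $\zeta$ and $\nu$. This gives
$$|\langle G_Q,G_{Q'}\rangle|\lesssim r^\delta\sup_{\nu,\zeta}(V_{Q,\nu}V_{Q',\nu})^{1/2}\,\|g\|_{L^2(Q)}\|g\|_{L^2(Q')}.$$

Since $\sigma>d/2$, the weight $w$ is integrable, and $\int_{|\zeta|>L}w\lesssim L^{-\beta}$ with $\beta=\min(1,2\sigma-d)$. In particular both $V$'s are bounded. By Lemma 7, the frequencies $\zeta_{i\nu}$ belonging to $Q$ are at distance $\gtrsim R$ from those belonging to $Q'$. So for each $\zeta$, one of the two $V$'s is $O((R/r)^{-\beta})$. Since $s_1>1$, taking $\delta$ small proves (4.7).

Summing (4.7) gives $\|T_t\|_{L^2\to L^2}\lesssim1$. Proposition 6 gives $\|T_tT_{t'}^*\|_{L^1\to L^\infty}\lesssim\langle t-t'\rangle^{-d/2}$. By [KT, Theorem 1.2], any family of operators with these two bounds maps $L^2$ to $L^pL^q$ for all admissible pairs. This proves Theorem 1. ∎

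## 5. The critical case: proof of Theorem 2

Here we have only Propositions 6 and 8, each with a loss of $\delta$. Both hold uniformly for the rescaled phases of Lemma 5.

### 5.1. Pairs off the sharp line

We claim that
$$\|Tf\|_{L^pL^q}\lesssim\|f\|_2\qquad\text{if }p,q\ge2\text{ and }\gamma(p,q)>\delta.\tag{5.1}$$
Decompose $T_tT_{t'}^*$ by the Whitney decomposition with $R_0\sim\langle t-t'\rangle$. The part at scale $R$ has $L^2\to L^2$ norm $O(R^\delta)$ by (4.5). It has $L^1\to L^\infty$ norm $O(R^{\delta-d/2})$ by Proposition 6. Interpolating and summing in $R$ gives
$$\|T_tT_{t'}^*\|_{L^{q'}\to L^q}\lesssim\langle t-t'\rangle^{\delta-\gamma-2/p}.$$
The right side belongs to $L^{p/2}(\mathbb R)$, so Young's inequality gives (5.1).

It remains to treat the pairs with $\gamma(p,q)=0$ and $2<p,q<\infty$.

### 5.2. Two transverse waves

Let $Y_1,Y_2\subset U_0$ be at distance at least $1/3$. Let $f_i$ be supported in $[\frac12,2]\times Y_i$, with $\|f_i\|_2\le1$. Put
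$$M_-=\min_i|Tf_i|,\qquad M_+=\max_i|Tf_i|,\qquad E_\alpha=\{M_->\alpha\}.$$

**Lemma 9.** *If $Q$ is a space-time cube of side $r^2\geq1$ and $0<\alpha\le\frac12$, then*
$$|E_\alpha\cap Q|\lesssim r^{1+3\delta}\,\alpha^{-2-\frac2{d+1}}\log(1/\alpha).$$

*Proof.* We may assume that $r$ is a large integer. Tile $Q$ by cubes $B$ of side $r$, all intersected with $I\times\mathbb R^n$. Choose a point $z_B=(t_B,x_B)$ in each. Put $u_B=u_{z_B}$ and $e_i(B)=\mathcal E_r(z_B,f_i)$. Use a partition $\chi_\nu(y)$ at scale $1/r$, with centres $y_\nu$.

*Step 1: tubes.* For each $\nu$ and $k\in\mathbb Z^n$, the *tube* $\mathcal T=(\nu,k)$ consists of the cubes $B$ with
$$Ju_B(y_\nu)\in r(k+[0,1)^n).$$
Discard the empty tubes. Each cube lies in exactly one tube of each direction $y_\nu$. Call $\mathcal T$ an *$i$-tube* if $\operatorname{supp}\chi_\nu$ meets $Y_i$.

Fix a time $t_0\in I$ that occurs in $Q$. Let $z_{\mathcal T}$ be the point at time $t_0$ with $Ju(y_\nu)=rk$, and put $e_i(\mathcal T)=\mathcal E_r(z_{\mathcal T},\chi_\nu f_i)$.

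For $B\in\mathcal T$, the point $z'=\Gamma(z_B,y_\nu,t_0)$ is within $O(r)$ of $z_{\mathcal T}$ and within $O(r^2)$ of $z_B$. Since $|t_0-t_B|\le r^2$, (P2) shows that $e^{i\lambda(u_{z'}-u_B)}$ agrees with an $r$-multiplier on $\Omega\cap\operatorname{supp}\chi_\nu$. Together with (4.3), this gives
$$\mathcal E_r(z_B,\chi_\nu f_i)\sim e_i(\mathcal T)\qquad(B\in\mathcal T).$$
For fixed $\nu$, the points $z_{\mathcal T}$ are at mutual distances $\gtrsim r$ and lie in a ball of radius $O(r^2)$. By (4.1) and (4.4),
$$e_i(B)\sim\sum_{\mathcal T\ni B}e_i(\mathcal T),\qquad\sum_{\mathcal T}e_i(\mathcal T)\lesssim r^\delta.\tag{5.2}$$

*Step 2: geometry.* Let $\mathcal C(B)$ be the union of the $1$-tubes containing $B$. We need three facts.

(i) A tube contains $O(1)$ cubes with $t_B$ in any given interval of length $r$.

(ii) If $|t_B-t_{B'}|\ge Pr$ with $P\ge1$, then $O((r/P)^d)$ tubes contain both $B$ and $B'$.

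(iii) Each $2$-tube contains $O(1)$ cubes of $\mathcal C(B)$.

Fact (i) follows from (2.3). For (ii), note that $P\le r$. By (2.2), any two common directions are within $O(1/P)$ of each other.

For (iii), if $B'$ and $B''$ share a tube of direction $y_\nu$, then (2.1) gives
$$u_{B''}-u_{B'}=-(t_{B''}-t_{B'})\Psi+O(r),\qquad\Psi(y)\sim|y-y_\nu|^2.\tag{5.3}$$
Now let $B',B''\in\mathcal C(B)$ lie in one $2$-tube, with $t_{B'}\le t_{B''}$ and both times on the same side of $t_B$.

* If both are at least $t_B$, then $u_{B'}-u_B\le Cr$ everywhere, and $u_{B''}-u_B=O(r)$ at the direction of some $1$-tube.
* If both are at most $t_B$, then $u_{B''}-u_B\ge-Cr$ everywhere, and $u_{B'}-u_B=O(r)$ at the direction of some $1$-tube.

In either case $u_{B''}-u_{B'}\ge-Cr$ at a point at distance $\gtrsim1$ from the direction of the $2$-tube. Applying (5.3) to the $2$-tube gives $t_{B''}-t_{B'}\lesssim r$. With (i), this proves (iii).

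By (iii) and (5.2),
$$\sum_{B'\in\mathcal C(B)}e_2(B')\lesssim r^\delta.\tag{5.4}$$

*Step 3: rich and poor tubes.* By (4.2), every cube meeting $E_\alpha$ satisfies $\alpha^2\lesssim e_i(B)\le1$. By symmetry, and at the cost of a factor $\log(1/\alpha)$, it suffices to treat one family
$$\mathcal G=\{B:\ e_1(B)\le e_2(B),\ \ h\le e_2(B)<2h\}.$$
Let $P\ge1$. Call a $1$-tube *rich* if it contains more than $C_1P$ cubes of $\mathcal G$, and *poor* otherwise. Here $C_1$ is a large constant.

Fix $B\in\mathcal G$, and let $\mu$ be the number of rich tubes containing it. By (i), each of them contains at least $P$ cubes $B'\in\mathcal G$ with $|t_B-t_{B'}|\ge Pr$. By (5.4), $\mathcal C(B)$ contains $O(r^\delta/h)$ cubes of $\mathcal G$. So (ii) gives
$$\mu P\lesssim r^\delta h^{-1}(r/P)^d.$$

Split $f_1=\sum_\nu\chi_\nu^2f_1=f_B^{\rm rich}+f_B^{\rm poor}$, according to the type of the tube of direction $y_\nu$ through $B$. Since $\|\chi_\nu b_z\|_{r,+}^2\lesssim r^{-d}$, we have
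$$|T(\chi_\nu^2f_1)(z)|^2\lesssim r^{-d}\mathcal E_r(z,\chi_\nu f_1).$$
By Cauchy–Schwarz, on $B$,
$$|Tf_B^{\rm rich}|^2\lesssim\mu r^{-d}e_1(B)\lesssim r^\delta P^{-d-1}.$$
Take $P=C(r^\delta\alpha^{-2})^{1/(d+1)}$ with $C$ large. Then $|Tf_B^{\rm rich}|\le\alpha/2$ on $B$, so $|Tf_B^{\rm poor}|\ge\alpha/2$ on $E_\alpha\cap B$. By (4.5), (4.1) and (5.2),
$$\alpha^2\sum_{B\in\mathcal G}|E_\alpha\cap B|\lesssim r^{1+\delta}\sum_{B\in\mathcal G}\ \sum_{\text{poor }\mathcal T\ni B}e_1(\mathcal T)\lesssim r^{1+2\delta}P .$$
This proves the lemma. ∎

Let $q_0=2+4/d$, so that $\gamma(q_0,q_0)=0$.

**Lemma 10.** *There is $q_1\in(2,q_0)$, depending only on $d$, such that $\|M_-\|_{L^{q_1}(I\times\mathbb R^n)}\lesssim1$ when $\delta$ is small.*

*Proof.* Define $\tilde q=q_0+O(\delta)$ by $\gamma(\tilde q,\tilde q)=2\delta$. Let $\alpha\le\frac12$. By (5.1), $|E_\alpha|<\infty$.

Tile space-time by cubes $Q$ of side $r^2=C\alpha^{-2/(d/2-\delta)}$. By Proposition 6, $|K|\le\alpha^2/2$ between non-adjacent cubes. Put $g=\mathbf 1_{E_\alpha}Tf_1/|Tf_1|$. Then
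$$\alpha^2|E_\alpha|^2\le\|T^*g\|_2^2\le\tfrac12\alpha^2|E_\alpha|^2+C\sum_Q\|T^*(g\mathbf 1_Q)\|_2^2.$$
By the dual of (5.1), each term of the sum is $O(|E_\alpha\cap Q|^{2-2/\tilde q})$. Hence
$$\alpha^2|E_\alpha|\lesssim\sup_Q|E_\alpha\cap Q|^{1-2/\tilde q}.$$
Lemma 9 gives $|E_\alpha\cap Q|\lesssim\alpha^{-q_0+\frac2{d(d+1)}-O(\delta)}$. Therefore
$$|E_\alpha|\lesssim\alpha^{-q_0+c_d-O(\delta)},\qquad c_d=\frac4{d(d+1)(d+2)}.$$
Since $M_-\lesssim1$, we may take $q_1=q_0-c_d/2$. ∎

### 5.3. A bilinear estimate on both sides of the sharp line

Fix $(p,q)$ with $\gamma=0$ and $2<p,q<\infty$. For $0<\vartheta\le\frac12$ we have
$$|Tf_1\,Tf_2|^{1/2}\le M_-^\vartheta M_+^{1-\vartheta}.$$
Fix $\vartheta$ small. For $(\bar p,\bar q)$ near $(p,q)$, define $(p_2,q_2)$ by
$$\Big(\frac1{\bar p},\frac1{\bar q}\Big)=\vartheta\Big(\frac1{q_1},\frac1{q_1}\Big)+(1-\vartheta)\Big(\frac1{p_2},\frac1{q_2}\Big).$$
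The function $\gamma$ is affine in the reciprocal exponents, and $\gamma(q_1,q_1)<0$. So, throughout a small neighbourhood of $(p,q)$, we have $2<p_2,q_2<\infty$ and $\gamma(p_2,q_2)\ge c(p,q,d)>0$. Take $\delta$ smaller than this constant. Hölder's inequality, Lemma 10 and (5.1) give
$$\|Tf_1\,Tf_2\|_{L^{\bar p/2}L^{\bar q/2}}\lesssim\|f_1\|_2\|f_2\|_2 .$$

Interpolate bilinearly with the trivial bound $\|Tf_1\,Tf_2\|_\infty\lesssim\prod_i\|f_i\|_{L^1_yL^2_\lambda}$. We obtain $\rho\in(1,2)$ and $\eta>0$ such that, with $1/p_\pm=1/p\pm\eta$ and $2<p_\pm<\infty$,
$$\|Tf_1\,Tf_2\|_{L^{p_\pm/2}L^{q/2}}\lesssim\|f_1\|_{L^\rho_yL^2_\lambda}\|f_2\|_{L^\rho_yL^2_\lambda}.\tag{5.5}$$

### 5.4. Summation over angles

Let $f$ be supported in $[\frac12,2]\times U_0$, with $\|f\|_2=1$. For $Y\subset U_0$ put $f_Y=f\mathbf 1_Y(y)$. For a dyadic cube $Y$ put
$$c_Y=|Y|^{1/2-1/\rho}\|f_Y\|_{L^\rho_yL^2_\lambda}.$$
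Write $Y\sim Y'$ if the two cubes have the same side $\theta$, have disjoint closures, and lie in a common cube of side $6\theta$.

Rescale such a pair by Lemma 5, with parameter $\min(1,3\theta)$. Each factor in (5.5) acquires the power $\theta^{d-2/p_\pm-d/q-d/\rho}$. Since $\gamma(p_\pm,q)=\mp2\eta$, we get
$$\|Tf_Y\,Tf_{Y'}\|_{L^{p_\pm/2}L^{q/2}}\lesssim\theta^{\mp4\eta}c_Yc_{Y'}.\tag{5.6}$$

Let $\mathcal B_\theta(z)$ be the maximum of $|Tf_Y(z)\,Tf_{Y'}(z)|$ over the pairs $Y\sim Y'$ of side $\theta$, or $0$ if there are none. We claim that
$$|Tf|^2\lesssim\sum_{\theta\text{ dyadic}}\mathcal B_\theta.\tag{5.7}$$
Fix $z$ and put $Z_0=U_0$. Suppose $Z_k$ is a union of at most $3^d$ cubes of generation $k$, all touching one of them. Among their children choose $Y$ maximizing $|Tf_Y(z)|$. Let $Z_{k+1}$ be the union of those children that touch or equal $Y$.

Every discarded child $Y'$ satisfies $Y'\sim Y$. Thus, if $\theta$ is the side of $Y$,
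$$\big|(Tf_{Z_k})^2-(Tf_{Z_{k+1}})^2\big|=|Tf_{Z_k\setminus Z_{k+1}}|\,|Tf_{Z_k}+Tf_{Z_{k+1}}|\lesssim\mathcal B_\theta .$$
Since $Tf_{Z_k}(z)\to0$, telescoping proves (5.7).

Put $m=\min(p_+,q)$, so that $2<m<p$. Define
$$h_\theta(t)=\|\mathcal B_\theta(t)\|_{L^{q/2}},\qquad\beta_\theta=\Big(\sum_{\operatorname{side}Y=\theta}c_Y^m\Big)^{2/m}.$$
Bound the maximum by an $\ell^{m/2}$ sum and use Minkowski's inequality. Then (5.6) gives $\|h_\theta\|_{L^{p_\pm/2}}\lesssim\theta^{\mp4\eta}\beta_\theta$. We now apply (5.7) and the $J$-method description of $(L^{p_+/2},L^{p_-/2})_{1/2,\,p/2}=L^{p/2}$ [BL, Chapters 3 and 5]. This yields
$$\|Tf\|_{L^pL^q}^2\lesssim\Big\|\sum_\theta h_\theta\Big\|_{L^{p/2}}\lesssim\|(\beta_\theta)\|_{\ell^{p/2}}\le\Big(\sum_Yc_Y^m\Big)^{2/m}.$$

The last sum, over all dyadic cubes, is $O(1)$. This is a known inequality [BV], and we recall its proof. Put $F(y)=\|f(\cdot,y)\|_2$, and split $F$ on $Y$ at height $|Y|^{-1/2}$. Hölder's inequality and $\ell^\rho\subset\ell^m$ give
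$$\sum_Yc_Y^m\lesssim\sum_Y|Y|^{\frac m2-1}\!\!\int_{Y\cap\{F^2|Y|\le1\}}\!\!F^m+\Big(\sum_Y|Y|^{\frac\rho2-1}\!\!\int_{Y\cap\{F^2|Y|>1\}}\!\!F^\rho\Big)^{m/\rho}.$$
For fixed $y$, both sums over $Y\ni y$ are geometric and are $O(F(y)^2)$. So the right side is $O(1)$. This proves Theorem 2. ∎

## 6. Counterexamples: proof of Theorem 3

Throughout this section, $0\le\beta\le1$ denotes a smooth bump function supported in the unit ball and equal to $1$ on the ball of radius $\frac12$.

### 6.1. Producing solutions of the eikonal equation

Let $s\ge1$, and let $v(x,\omega)$ be smooth and real, with
$$\|\nabla_xv\|_{C^s(\mathbb R^n\times\mathbb S^d)}\lesssim\varepsilon.\tag{6.1}$$
We solve $\partial_tu=-|\nabla u|$ with $u(0)=x\cdot\omega+v$ by characteristics. Put $\Pi=\omega+\nabla_xv$. For $0\le t\le1$, the map
$$(x,\omega)\mapsto(x+t\Pi/|\Pi|,\omega)$$
differs from $(x+t\omega,\omega)$ by $O(\varepsilon)$ in $C^s$. It is therefore a global diffeomorphism, and the differential of its inverse is bounded in $C^{s-1}$.

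The solution is thus smooth on $[0,1]$, and $\nabla u(t,x+t\Pi/|\Pi|,\omega)=\Pi(x,\omega)$. It follows that $\|\nabla u(t)-\omega\|_{C^s}\lesssim\varepsilon$. This implies (H1), (H2) and, for $n=3$, (1.3).

The map $x\mapsto u\omega+\partial_\omega u$ has differential $\mathrm{Id}+O(\varepsilon)$, so (H3) holds with density $1+O(\varepsilon)$. Finally, continuity and Fatou's lemma give $\|Sf\|_{L^\infty L^2}\ge\|Sf(0)\|_2$. So we need only work at $t=0$.

### 6.2. Proof of (a)

Let $\Lambda=2^j$, $\theta=\Lambda^{-1/2}$, $e=(0,0,1)$ and $x=(x',x_3)$. Put
$$\Theta=\Lambda x\cdot(\omega-e),\qquad V(x)=\frac{\beta(x)}{\langle x'/\theta\rangle},\qquad v_j=\frac\varepsilon\Lambda\,V(x)\,\beta\Big(\frac{\omega-e}{2\theta}\Big)\cos\Theta .$$
On the support, each $x$-derivative costs a factor $\theta^{-1}$, and an $\omega$-derivative costs $\theta^{-1}\langle x'/\theta\rangle$. Since $\Lambda\theta^2=1$, (6.1) holds with $s=1$.

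For a small absolute constant $c_0$, define $f$ by
$$\lambda^2f(\lambda\omega)=\mathbf 1_{[\Lambda,\Lambda+c_0]}(\lambda)\,\beta\Big(\frac{\omega-e}\theta\Big).$$
Then $\|f\|_2\sim\theta^3$. Insert the expansion $e^{i\lambda v_j}=1+i\lambda v_j+O(V^2)$ into $Sf(0,x)$. The first term contributes $O(\theta^3)$ in $L^2$, by Plancherel's theorem. The last contributes $O(\theta^2\|V^2\|_2)=O(\theta^3)$. The middle term equals
$$i\varepsilon c_0V(x)e^{i\Lambda x_3}\int\big(e^{i\Theta}\cos\Theta+O(c_0)\big)\,\beta\Big(\frac{\omega-e}\theta\Big)d\omega .$$

We have $e^{i\Theta}\cos\Theta=\frac12+\frac12e^{2i\Theta}$. In the variable $y=\omega'/\theta$, the phase $\Theta$ is $x'\cdot y/\theta$ plus a uniformly smooth function. Integration by parts shows that the oscillating part of the integral is $O(\theta^3/|x'|)$. So the middle term has modulus $\gtrsim\varepsilon\theta^2V(x)$ when $|x'|\ge C\theta$.

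Since $\int_{|x'|\ge C\theta}V^2\sim\theta^2\log(1/\theta)$, we obtain
$$\|Sf(0)\|_{L^2(|x|\le1)}\ge(c\varepsilon\sqrt j-C)\|f\|_2 .$$
This phase equals $x\cdot\omega-t$ for $|x|\ge2$. To obtain a single phase for all $j$, take $v=\sum_jv_j(x-3je,\omega)$ and multiply the $j$-th input by $e^{-3ij\,e\cdot\xi}$. ∎

### 6.3. Proof of (b)

Let $s=d/2$. Suppose that $\|Sf(0)\|_2\lesssim\|f\|_2$ holds at $j=0$, uniformly over all $v$ satisfying (6.1). Constants may now depend on $\varepsilon$.

Take distinct points $\omega_1,\dots,\omega_M\in\mathbb S^d$. For $\mathbf c\in\mathbb C^M$ put
$$\|\mathbf c\|_*=\sup\Big\{\Big|\sum_kc_kh(\omega_k)\Big|:\ h\text{ real and smooth},\ \|h\|_{C^s}\le1\Big\}.$$
Let the $c_k$ be independent and uniformly distributed on the unit circle.

*Step 1: the assumed bound implies $\mathbb E\|\mathbf c\|_*^2\lesssim M$.* Let $X$ be large. For $m\in\mathbb Z^n$ with $|m|\le X/2$, put $\mathbf c^m=(c_ke^{im\cdot\omega_k})_k$. Choose $h_m$ attaining at least half of $\|\mathbf c^m\|_*$.

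On $B(m,1)$, the function $x\mapsto\sum_kc_ke^{ix\cdot\omega_k}h_m(\omega_k)$ has gradient $O(\|\mathbf c^m\|_*)$, because $\omega e^{i(x-m)\cdot\omega}h_m$ is bounded in $C^s$. Its modulus is therefore at least $\frac14\|\mathbf c^m\|_*$ on a ball $B(m,c)$, with $c\le\frac14$ independent of $M$.

Set
$$v=\sum_m\beta(2(x-m))\arcsin(\varepsilon h_m(\omega)),\qquad f=X^n\sum_kc_k\beta(X(\xi-\omega_k)).$$
Both $v$ and $-v$ satisfy (6.1), and $\|f\|_2^2\sim MX^n$. Write $\check\beta(x)=\int e^{ix\cdot\xi}\beta(\xi)\,d\xi$, and note that $|\check\beta|\gtrsim1$ on the unit ball. The parametrices associated with $\pm v$ satisfy
$$S^\pm f(0,x)=\check\beta(x/X)\sum_kc_ke^{ix\cdot\omega_k\pm iv(x,\omega_k)}+O(M/X).$$
On $B(m,c)$ we have $e^{iv}-e^{-iv}=2i\varepsilon h_m$. Subtracting the two expressions and integrating over these balls gives
$$\sum_m\|\mathbf c^m\|_*^2\lesssim X^n(M+M^2X^{-2}).$$
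Each $\mathbf c^m$ has the same law as $\mathbf c$. Taking expectations and letting $X\to\infty$ completes Step 1.

*Step 2: this conclusion fails for a grid.* Let $L$ be a large integer. In a fixed chart, let the $\omega_k$ be the $M=(4L)^d$ points $y_k\in(4L)^{-1}\mathbb Z^d\cap[0,1)^d$. Regard $\mu=\sum c_k\delta_{y_k}$ as a measure on $\mathbb T^d$. A periodic function times a fixed cutoff defines a function on the sphere, so $|\langle\mu,h\rangle|\lesssim\|\mathbf c\|_*\|h\|_{C^s(\mathbb T^d)}$ for smooth $h$. Put
$$g_L(y)=\sum_{l\in\mathbb Z^d}\beta(l/L)\langle l\rangle^{-d/2}e^{2\pi il\cdot y}.$$
We claim that $\|g_L*\mu\|_{L^{1/2}(\mathbb T^d)}\lesssim\|\mathbf c\|_*$, uniformly in $L$.

* If $s\notin\mathbb N$, convolution with $g_L$ maps $L^\infty$ to $C^s$ uniformly. Duality then gives even an $L^1$ bound.
* If $s\in\mathbb N$, the Hahn–Banach theorem gives $\mu=\sum_{|\alpha|\le s}\partial^\alpha\mu_\alpha$, with measures $\mu_\alpha$ of total mass $O(\|\mathbf c\|_*)$. The kernels $\partial^\alpha g_L$ are smooth and their symbols satisfy uniform Mikhlin bounds. The claim follows from the weak $(1,1)$ inequality and $L^{1,\infty}(\mathbb T^d)\subset L^{1/2}(\mathbb T^d)$.

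The trigonometric polynomial $|g_L|^2$ has degree less than $4L$. Hence, for every $y$,
$$\sum_k|g_L(y-y_k)|^2=M\|g_L\|_2^2\sim M\log L.$$
By Khintchine's inequality,
$$\mathbb E\|\mathbf c\|_*^{1/2}\gtrsim\int_{\mathbb T^d}\mathbb E|g_L*\mu|^{1/2}\gtrsim(M\log L)^{1/4}.$$
For large $L$ this contradicts Step 1. ∎
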